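# Infinite Degeneracy of Reflectionless States in Nonlinear Scattering of a Bose–Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasi-one-dimensional condensate with interaction strength $g$ and wavenumber $k$ is known to have two or three coexisting reflectionless states in a Rosen–Morse well when the parameters are finely tuned. We prove that the degeneracy is infinite on an open parameter region, with a threshold at $g=1+k^2$. Above the threshold there is a reflectionless state with any prescribed number of density notches. This holds for wells up to an explicit depth, and for every depth if $g\ge1+4k^2$ or $k\le0.39$. Below the threshold the degeneracy is finite at every depth, except possibly at an explicit sequence of values of $g$. In subsonic flow exactly one state is a local energy minimum, and it is nonlinearly stable. We also prove that the known exact state with a $\operatorname{sech}^2$ notch is exponentially unstable in a well at every subsonic speed.

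## I. Introduction

In linear scattering, the incident wave determines the scattering state. Mean-field interactions remove this uniqueness, so a condensate can cross the same obstacle in several stationary ways [1].

For the Rosen–Morse (RM) potential, Ishkhanyan and coworkers found one exact reflectionless state [2]. Wang, Fan, Chai, Zhao and Xie [3] added two exact pairs, each confined to a line in the three-dimensional parameter space, and a point where three states coexist. Their numerical Bogoliubov–de Gennes (BdG) spectra indicate that one state in each group is stable. The total number of states was left undetermined.

The same equation describes superflow past an obstacle [4–6]. For repulsive obstacles, two subsonic flows exist under suitable conditions [4,7,8]. A point impurity can bind a pair of dark solitons [9], and black solitons pinned by weak potentials are generally unstable [10]. For focusing equations in higher dimensions, slowly decaying potentials support infinitely many multi-bump solutions [11]. The competition between the tail of a potential and the tail of a soliton, familiar from that setting, also underlies our threshold.

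In this work we show that the degeneracy changes from finite to infinite at $g=1+k^2$, without requiring a weak potential. We also show that the exact pairs of Ref. [3] belong to degenerate sets whose size grows without bound. Finally, we prove nonlinear stability of the branches found numerically to be stable there, and instability of the state of Ref. [2] in a well at subsonic speeds. All arguments are analytical.

## II. Theoretical model and reflectionless states

### A. Theoretical model

We use the dimensionless Gross–Pitaevskii equation

$$i\psi_t=-\tfrac12\psi_{xx}+V\psi+g|\psi|^2\psi,\qquad V=-V_0\operatorname{sech}^2x,\quad V_0>0. \tag{1}$$

Fix $k>0$ and $\mu=g+k^2/2$. A reflectionless state is a solution $\phi(x)e^{-i\mu t}$ for which $\phi e^{-ikx}$ tends to $1$ at $-\infty$ and to a unimodular constant at $+\infty$. Its current is $k$, so $\phi=Re^{i\theta}$ never vanishes and $\theta'=k/\rho$, where $\rho=R^2$. Put

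$$S=\operatorname{sech}^2x,\quad T=\tanh x,\quad p^2=2g+k^2,\quad \nu=p^2+2V_0S.$$

The amplitude satisfies

$$R''=F(R)+2VR,\qquad F(R)=\frac{k^2}{R^3}+2gR^3-p^2R,\qquad R(\pm\infty)=1. \tag{2}$$

For $g\ne k^2$ the limits are approached exponentially, so positive solutions of Eq. (2) correspond one-to-one to reflectionless states. Their number $N$ is the degeneracy.

The flow is subsonic if $g>k^2$. In that case we set $\kappa=\sqrt{F'(1)}=2\sqrt{g-k^2}$. Without the well, Eq. (2) has the gray soliton

$$\rho_0(x)=1-(1-k^2/g)\operatorname{sech}^2(\kappa x/2). \tag{3}$$

Its tail and that of the well decay at the same rate when $\kappa=2$, that is, when $g=1+k^2$.

The exact states of Refs. [2,3] have the densities

$$\begin{aligned}
\rho_{\rm I}&=1-\frac{S}{1+k^2}, && V_0=1-\frac{g}{1+k^2},\\
\rho_{{\rm II},\pm}&=1\pm\frac{\operatorname{sech}x}{2\sqrt g}, && V_0=\tfrac38,\quad k^2=g-\tfrac14,\\
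\rho_{{\rm III},\pm}&=1\pm\frac{\sqrt{1+4g}}{2g}\operatorname{sech}x+\frac{S}{2g}, && V_0=\tfrac32,\quad k^2=g-\tfrac14.
\end{aligned} \tag{4}$$

**Theorem 1.**

(a) If $g<k^2$, then $N\le1$.

(b) Let $k^2<g<1+k^2$, and suppose $g-k^2\ne m^2/(m+1)^2$ for $m=2,3,\dots$. Then $1\le N<\infty$ for every $V_0$.

(c) Let $g\ge1+k^2$, and suppose that

$$4k^2(g+1)\le g^2\qquad\text{or}\qquad V_0<V_*:=\max_{0<n<1}\frac{(1-n)^2(gn-k^2)}{2n^2}. \tag{5}$$

Then $N=\infty$. More precisely, there is an even reference density $\rho_*<1$ such that, for each $j\ge0$, some even reflectionless state has $\rho<\rho_*$ on exactly $j$ intervals.

(d) On the parameter lines of families II and III, $N$ is finite, but $N\ge cg^{1/4}$ for large $g$, with an absolute constant $c>0$.

The depth $V_*$ is positive for every subsonic flow. The first condition in (5) does not involve the depth. It holds whenever $g\ge1+4k^2$. It also follows from $g\ge1+k^2$ when $k^2\le2/\sqrt3-1$, which includes all $k\le0.39$.

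Below, $c$ and $C$ denote positive constants.

*Proof of (a).* For $g<k^2$, the quantity $e=R'^2/2+(1-\rho)^2(k^2-g\rho)/(2\rho)$ is positive definite near $(R,R')=(1,0)$. There $|e'|=|2VRR'|\le C|V|\sqrt e$, so $R-1=O(e^{2x})$ as $x\to-\infty$. The difference $d$ of two solutions therefore obeys $d''+4(k^2-g)d=O(e^{2x})\,d$, with $d,d'\to0$. Gronwall's inequality gives $d\equiv0$. ∎

From now on the flow is subsonic.

### B. The antidark state

**Lemma 1.** Equation (2) has an even solution $R_+>1$ with $R_+'<0$ for $x>0$. Every other solution satisfies $R<R_+$ everywhere and $R<1$ somewhere.

*Proof.* Write $R''=[f(\rho)-\nu]R$ with $f=k^2/\rho^2+2g\rho$. On $\rho\ge1$ we have $f'>0$, and $f(1)=p^2$. The constant $1$ is a subsolution and large constants are supersolutions. Monotone iteration on expanding symmetric intervals gives a bounded even solution $R_+\ge1$.

Since $F$ is convex, $(R_+-1)''\ge\kappa^2(R_+-1)-CS$, so $R_+-1$ decays exponentially. The function $Y=R_+'/R_+$ vanishes at $0$ and at $\infty$, and satisfies

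$$Y''+2YY'=2\rho_+f'(\rho_+)Y-\nu'.$$

As $\nu'<0$ for $x>0$, it has no nonnegative maximum there. Hence $Y<0$ and $R_+>1$.

We now factor out this state, as in the Lassoued–Mironescu splitting [12]. Set $R=R_+w$, $\tau=\int_0^xdx'/\rho_+$ and $G=g\rho_+^3$. Then

$$w_{\tau\tau}=(w^3-w)\Big[2G(\tau)-\frac{k^2(1+w^2)}{w^4}\Big]. \tag{6}$$

The right side is positive for $w>1$, so $w$ has no maximum above $1$. By uniqueness for the initial value problem, either $w\equiv1$ or $w<1$. If a second solution had $R\ge1$ everywhere, exchanging the roles of the two solutions would give $R_+\le R$, a contradiction. ∎

We denote this antidark state by $\phi_+$.

### C. Counting degenerate states

The function $G$ is even and decreases exponentially to $g$ for $\tau>0$. Thus $w=1$ is asymptotically a saddle with exponents $\pm\kappa$. By the usual Volterra equation for $e^{\kappa\tau}(1-w)$, the solutions tending to $1$ at $+\infty$ form a family $w_b$, analytic in $b$, with

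$$1-w_b=(b+o(1))e^{-\kappa\tau}.$$

Lemma 1 restricts us to $b\ge0$. Define

$$W=\frac{(1-w^2)^2(Gw^2-k^2)}{2w^2},\qquad H=\tfrac12w_\tau^2-W.$$

Along $w_b$, Eq. (6) gives

$$H(\tau)=-\tfrac12\int_\tau^\infty|G_\tau|(1-w_b^2)^2\,d\tau',\qquad\tau\ge0. \tag{7}$$

For $b>0$ this is negative, so $W>0$. Hence $w_b$ extends to $\tau=0$, with $k^2/G<w_b^2<1$.

The curve $\Gamma(b)=(w_b(0),\partial_\tau w_b(0))$ is analytic and injective. It is also regular, because $\partial_bw_b$ is a nonzero solution of the linearized equation. Let a star denote reversal of the second coordinate. Reflectionless states correspond to the points of

$$\Sigma=\{(b,b')\in[0,\infty)^2:\ \Gamma(b)=\Gamma(b')^*\}. \tag{8}$$

In particular, $\partial_\tau w_b(0)=0$ gives an even state.

**Lemma 2.** Let $0<w_*<1$ solve Eq. (6) on $[0,\infty)$ with $\partial_\tau w_*(0)=0$. Suppose either that $\limsup w_*<1$, and put $\mathcal I=[0,\infty)$, or that $w_*=w_{b_*}$, and put $\mathcal I=[0,b_*)$. Let $Z(b)$ count the zeros of $w_b-w_*$ on $(0,\infty)$. If $Z(b)>j$ for some $b\in\mathcal I$, then some $\tilde b\in\mathcal I$ gives an even reflectionless state with $Z(\tilde b)=j$.

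*Proof.* The difference $d=w_b-w_*$ solves a linear equation $d_{\tau\tau}=qd$. It is positive for large $\tau$, locally uniformly in $b\in\mathcal I$. Let $\vartheta$ be the continuous polar angle of $(d,d_\tau)$, chosen in $(-\pi/2,\pi/2)$ for large $\tau$.

At each zero of $d$ we have $\vartheta_\tau=-1$. The continuous function $\Theta(b)=\vartheta(0)$ therefore satisfies $|\Theta(b)-\pi Z(b)|\le\pi/2$, and $\Theta(0)=0$. If $Z(b)>j$, then $\Theta$ takes the value $j\pi$ at some $\tilde b$. There $d_\tau(0)=0$ and $Z=j$. ∎

### D. Infinite degeneracy

We first construct a reference solution whose density stays strictly between $k^2/g$ and $1$ at large $x$. The tool is a nonlinear version of the Ermakov–Lewis invariant [13].

For a positive function $\alpha(x)$, put

$$\begin{aligned}
n&=\rho/\alpha,\qquad \Omega=\tfrac12\alpha\alpha''-\tfrac14\alpha'^2+\nu\alpha^2,\qquad D=\tfrac12\alpha'''+2\nu\alpha'+\nu'\alpha,\\
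I&=\alpha\Big(R'-\frac{\alpha'R}{2\alpha}\Big)^2+\frac{k^2}{n}+\Omega n-g\alpha^3n^2 .
\end{aligned}$$

Differentiation along the differential equation in (2) gives

$$\Omega'=\alpha D,\qquad I'=D\rho-3g\alpha'\rho^2. \tag{9}$$

Suppose that $\alpha$ is even, tends to $1$ with derivatives tending to $0$, and satisfies $\alpha'\ge0$ and $D\le0$ on $x\ge0$. Then $\alpha\le1$, $\Omega\ge p^2$, and $I$ is nonincreasing on $x\ge0$. Moreover, $n=1$ would imply $I\ge g+2k^2$.

Consequently, a solution with

$$R'(0)=0,\qquad n(0)<1,\qquad I(0)<g+2k^2 \tag{10}$$

exists for all $x\ge0$ and has $\rho<1$. As $x\to\infty$,

$$I-g-2k^2=R'^2-(1-\rho)^2(g\rho-k^2)/\rho+o(1).$$

The left side stays below a negative constant. Thus $w_*=R/R_+$ satisfies

$$k/\sqrt g<\liminf w_*\le\limsup w_*<1. \tag{11}$$

Each condition in (5) allows us to arrange (10).

*Second condition.* Take $\alpha\equiv1$, so that $D=\nu'\le0$. With $n=n(0)$,

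$$I(0)-g-2k^2=2V_0n-(1-n)^2(gn-k^2)/n.$$

This is negative for some $n\in(0,1)$ when $V_0<V_*$.

*First condition.* Take

$$\alpha=(1+\beta S/p^2)^{-1/2},\qquad\beta=\frac{2V_0p^2}{p^2+1},\qquad\sigma=1-\alpha^2.$$

Then

$$\alpha'=\alpha\sigma T,\qquad\alpha''=\alpha\sigma(1-3\alpha^2T^2),\qquad\alpha'''=\alpha\sigma T\,\mathcal B,$$

where $\mathcal B=1-9\alpha^2-3\alpha^2T^2+15\alpha^4T^2$. This expression is linear in $T^2\in[0,1]$ and convex in $\alpha^2\in[0,1]$, and its corner values show that $\mathcal B\le4$.

Our choice of $\beta$ gives $\nu\alpha^2=p^2+\sigma$. Therefore

$$D=\tfrac12\alpha\sigma T(\mathcal B-4)\le0,\qquad \Omega(0)=\Big[p^2+\sigma+\tfrac12\sigma(1-\sigma)\Big]_{x=0}<p^2+1 .$$

Choosing $n(0)=k/\sqrt{\Omega(0)}<1$ yields $I(0)<2k\sqrt{p^2+1}$. This bound is at most $g+2k^2$ exactly when $4k^2(g+1)\le g^2$.

The threshold enters through the next lemma, proved in Appendix A.

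**Lemma 3.** If $\kappa\ge2$ and $w_*$ satisfies (11), then $Z(b)\to\infty$ as $b\to\infty$.

*Proof of Theorem 1(c).* Lemmas 2 and 3 give an even state with $Z=j$ for every $j\ge0$. Extend $\rho_*=\rho_+w_*^2$ evenly. The density of this state crosses $\rho_*$ transversally $2j$ times and exceeds it at both ends. It therefore lies below $\rho_*$ on exactly $j$ intervals. ∎

### E. Finite degeneracy

Below the threshold, $\Gamma$ has an endpoint. Appendix B proves the following statement.

**Lemma 4.** Under the hypotheses of Theorem 1(b), $\Gamma(b)$ has a limit as $b\to\infty$. If $\mathcal G$ is real analytic near this limit and has nonzero gradient there, then $\mathcal G(\Gamma(b))\ne0$ for all large $b$.

*Proof of Theorem 1(b).* Lemma 1 gives $N\ge1$. We first show that $\Sigma$ is bounded. By symmetry, it suffices to exclude a sequence $(b_n,b_n')\in\Sigma$ with $b_n\to\infty$.

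If $b_n'$ has a finite limit point, take $\mathcal G$ to be a local defining function of the regular arc $\Gamma^*$ there. This contradicts Lemma 4. If $b_n'\to\infty$, take $\mathcal G$ to be the second coordinate. It has a fixed nonzero sign on $\Gamma(b)$ for large $b$, which contradicts $\Gamma(b_n)=\Gamma(b_n')^*$.

Thus $\Sigma$ is compact. If it were infinite, it would have a nonisolated point $(b,b')$ with smallest $b$. Near this point, the regular analytic arcs $\Gamma$ and $\Gamma^*$ share infinitely many points and hence coincide.

Since $\Gamma(0)=(1,0)$ and $\Gamma$ is injective, $b$ and $b'$ are both positive or both zero. If they are positive, the coincidence extends to smaller $b$, contradicting minimality.

If they are zero, $\Gamma'(0)$ must be parallel to its mirror image. But $\Gamma'(0)=-(h(0),h_\tau(0))$, where $h$ is the positive decaying solution of $h_{\tau\tau}=4(G-k^2)h$. Since $h(0)>0>h_\tau(0)$, the two vectors are not parallel. ∎

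*Proof of Theorem 1(d).* Both lines have $\kappa=1$, so part (b) applies. In Lemma 2, take $\phi_{{\rm II},-}$ or $\phi_{{\rm III},-}$ as the reference, with amplitude $R_*$.

The difference $d=R_+w_b-R_*$ solves $d''=q_bd$. As $b\uparrow b_*$, the coefficient converges uniformly on $0\le x\le1$ to

$$F'(R_*)+2V\le1-6g(1-\rho_*).$$

By Eq. (4), the right side is at most $-c\sqrt g$ for large $g$. Sturm comparison gives $Z(b)\ge c'g^{1/4}$ for $b$ close to $b_*$. Lemma 2 then supplies at least this many distinct states. ∎

## III. Stability analysis

Write $\psi=\phi_+\chi e^{-i\mu t}$. The distance from the antidark state is measured by

$$\mathcal E(\chi)=\tfrac12\int\big[|\chi_\tau|^2+G(|\chi|^2-1)^2\big]d\tau .$$

For any reflectionless state, let $n_-$ be the number of negative eigenvalues of

$$\mathcal S=-\partial_x^2+F'(R)+2V.$$

Equation (14) below identifies $n_-$ with the number of directions in which the energy decreases.

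**Theorem 2.** Let $g>k^2$ and $V_0>0$.

(a) There are $\delta,C>0$ such that, if $\chi(0)-1\in H^1$ and $\mathcal E(\chi(0))\le\delta$, the solution is global and $\mathcal E(\chi(t))\le C\mathcal E(\chi(0))$ for all $t$.

(b) Every reflectionless state other than $\phi_+$ has $n_-\ge1$.

By Lemma 1, $\phi_{{\rm II},+}$ and $\phi_{{\rm III},+}$ are instances of $\phi_+$. Both are therefore nonlinearly stable for all $g>1/4$.

*Proof.* (a) We apply the standard energy–momentum estimate [14] to the factored equation

$$i\rho_+^2\chi_t=-\tfrac12\chi_{\tau\tau}-ik\chi_\tau+G(|\chi|^2-1)\chi. \tag{12}$$

This equation is locally well posed in $1+H^1$. While $\chi=|\chi|e^{i\vartheta}$ does not vanish, it conserves its Hamiltonian

$$\mathcal F=\mathcal E+k\int(|\chi|^2-1)\vartheta_\tau\,d\tau .$$

Fix $w_0\in(k/\sqrt g,1)$. If $|\chi|\ge w_0$, the Cauchy–Schwarz inequality gives

$$|\mathcal F-\mathcal E|\le\frac{k}{w_0\sqrt g}\,\mathcal E,$$

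and the prefactor is less than one. We also have

$$\mathcal E\ge\sqrt g\int\big||\chi|_\tau\big|\,\big||\chi|^2-1\big|\,d\tau\ge\tfrac43\sqrt g\,\sup\big(|\chi|-1\big)^2 .$$

For small $\delta$, continuity in time now keeps $|\chi|>w_0$ and $\mathcal E\le C\mathcal E(\chi(0))$. Since $\chi$ stays bounded, $\|\chi-1\|_{L^2}$ grows at most exponentially. The solution is therefore global.

(b) By Lemma 1, $d=R_+-R$ is positive. Strict convexity of $F$ gives

$$\mathcal Sd=-\big[F(R_+)-F(R)-F'(R)d\big]<0 .$$

Hence $\langle d,\mathcal Sd\rangle<0$. ∎

A negative direction does not by itself force exponential growth, since it could belong to a mode embedded in the continuous BdG spectrum. For $\phi_{\rm I}$ this possibility can be excluded exactly.

**Theorem 3.** For $k^2<g<1+k^2$, the state $\phi_{\rm I}$ has exactly $n_-\ge1$ exponentially growing linear modes, counted with algebraic multiplicity.

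This range includes the three-fold degenerate point $g=5/4$, $k=1$ of Ref. [3].

*Proof.* Let $U=k/\rho$ be the flow velocity. Density and velocity perturbations $f=(\eta,\xi)\in H^1\times L^2$ obey $f_t=J\mathcal Mf$, where

$$J=-\begin{pmatrix}0&\partial_x\\\partial_x&0\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}g-\frac1{4\rho}\partial_x\rho\,\partial_x\frac1\rho&U\\U&\rho\end{pmatrix}. \tag{13}$$

With $\eta=2Rr$, the energy of the perturbation is

$$\langle\mathcal Mf,f\rangle=\int\rho\,(\xi+U\eta/\rho)^2dx+\langle r,\mathcal Sr\rangle. \tag{14}$$

The essential spectrum of $\mathcal S$ is $[\kappa^2,\infty)$. Thus $\mathcal M$ has $n_-<\infty$ negative directions and a finite-dimensional kernel, and it is uniformly positive on a complement of these. The operator $J$ is anti-self-dual.

Under these hypotheses, the index theorem of Lin and Zeng [15] states that

$$n_-=k_r+2k_c+2k_i^{\le0}+k_0^{\le0}. \tag{15}$$

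Here $k_r$ and $k_c$ count the eigenvalues of $J\mathcal M$ on the positive real axis and in the open first quadrant. The term $k_i^{\le0}$ counts nonpositive directions of $\mathcal M$ on the generalized eigenspaces belonging to the positive imaginary axis. The term $k_0^{\le0}$ does the same on the generalized kernel modulo $\ker\mathcal M$.

If $k_i^{\le0}>0$, there is an eigenfunction $J\mathcal Mf=-i\omega f$ with real $\omega\ne0$. Then $\xi=\vartheta'$ with $\vartheta=(\mathcal Mf)_1/(i\omega)\in H^1$.

If $k_0^{\le0}>0$, there is a nonzero $f\in\ker\mathcal M$ of the form $J\mathcal M\tilde f$. Then $\xi=\vartheta'$ with $\vartheta=-(\mathcal M\tilde f)_1\in H^1$, and we put $\omega=0$.

In either case,

$$u=\phi\Big(\frac\eta{2\rho}+i\vartheta\Big),\qquad v=\bar\phi\Big(\frac\eta{2\rho}-i\vartheta\Big)$$

is a nonzero square-integrable BdG mode of real frequency $\omega$. Appendix C shows that $\phi_{\rm I}$ has no such mode. Hence $k_r+2k_c=n_-$, which is positive by Theorem 2(b). ∎

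## IV. Conclusion

The degeneracy of reflectionless states in the RM well is governed by the decay rate of the gray soliton. If the soliton tail is longer than that of the well, the degeneracy is finite, apart from possible exceptional values. If it is no longer than that of the well, condition (5) guarantees states with every number of notches. For $k\le0.39$, this locates the transition at $g=1+k^2$ for all depths. However large the degeneracy, only the antidark state is a local energy minimum.

Four cases are not settled here:

- the sonic line $g=k^2$;
- the exceptional values in Theorem 1(b);
- deep wells above the threshold for which both conditions in (5) fail;
- exponential instability of the notched states other than $\phi_{\rm I}$, including $\phi_{{\rm II},-}$ and $\phi_{{\rm III},-}$, for which we prove only that they are saddle points of the energy.

## Appendix A: Proof of Lemma 3

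*Lower bound on $|G_\tau|$.* The function $y=-R_+'>0$ solves

$$-y''+qy=|\nu'|R_+,\qquad q=F'(R_+)+2V=\kappa^2+O(e^{-cx}).$$

For large $x_0$, let $h$ solve the homogeneous equation with $h(x_0)=0$ and $h'(x_0)=1$. On $x\ge x_0+1$, $h$ is comparable to $e^{\kappa x}$. The Wronskian $h'y-hy'$ is positive at $x_0$ and has derivative $h|\nu'|R_+$. Hence

$$y=h\int_x^\infty\frac{h'y-hy'}{h^2}\,dx'\ge ce^{-\kappa x}\int_{x_0+1}^xe^{(\kappa-2)x'}dx' .$$

Since $\tau-x$ has a finite limit, for large $\tau$ we obtain

$$|G_\tau|\ge ce^{-2\tau}\quad(\kappa>2),\qquad|G_\tau|\ge c\tau e^{-2\tau}\quad(\kappa=2). \tag{A1}$$

*Time spent near the background.* Put $u=1-w_b$, and fix a small $u_0$ with $1-u_0>\limsup w_*$. For $0<u\le u_0$, Eq. (6) and $G\ge g$ give

$$u_{\tau\tau}\ge\kappa^2u(1-Cu)>0.$$

Consider an interval on which $u\le u_0$, and let $u_m$ be the minimum of $u$ on it. Integrating from the minimum gives

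$$u_\tau^2\ge\kappa^2(u^2-u_m^2)(1-Cu).$$

The interval therefore has length at most $(2/\kappa)\ln(1/u_m)+C$. If $H\le-\epsilon$ on the interval, then $W\ge\epsilon$, so $u_m\ge c\sqrt\epsilon$. In that case its length is at most

$$\kappa^{-1}\ln(1/\epsilon)+C. \tag{A2}$$

The same differential inequality with $u_m=0$ shows that if $u\le u_0$ on $[s,\infty)$, then $u\le Ce^{-\kappa(\tau-s)}$ there. In particular, $b\le Ce^{\kappa s}$.

*Producing the notches.* Let $b_n\to\infty$. Call $s_n$ an entry sequence if $s_n\to\infty$ and the solution $w_{b_n}$ has $u(s_n)=u_0$ and $u_\tau(s_n)\le0$. The last points at which $u=u_0$ form an entry sequence, by the bound on $b$ just obtained.

Given any entry sequence, Eq. (7) shows that $H(s_n)\to0$. Thus $w_{b_n}(s_n+\cdot)$ converges locally in $C^1$ to the gray soliton centered at a fixed point $-\ell<0$. Followed to the left, $w_{b_n}$ descends to $k/\sqrt g+o(1)$ and returns to $1-u_0$ at $s_n-2\ell+o(1)$. By (11), it crosses $w_*$ at least twice on the way.

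The contribution of this notch to Eq. (7), together with (A1), gives $H\le-\epsilon_n$ on $[0,s_n-\ell]$. Here $\epsilon_n=ce^{-2s_n}$ for $\kappa>2$, and $\epsilon_n=cs_ne^{-2s_n}$ for $\kappa=2$.

By (A2), the next excursion into $u<u_0$ ends at a point $s_n'$ satisfying

$$s_n'\ge(1-2/\kappa)s_n-C\quad(\kappa>2),\qquad s_n'\ge\tfrac12\ln s_n-C\quad(\kappa=2).$$

In both cases $s_n'\to\infty$, so $s_n'$ is again an entry sequence. The argument can be repeated any fixed number of times. Hence $Z(b_n)\to\infty$. ∎

## Appendix B: Proof of Lemma 4

We derive the first terms of a Dulac-type expansion for the passage near the saddle.

*The outermost soliton.* For $0<\kappa<2$, the equation $j\kappa+2l=\kappa$ has only the solution $(j,l)=(1,0)$ in nonnegative integers. By Poincaré's theorem, the solutions with $R(+\infty)=1$ are therefore convergent double power series in $Be^{-\kappa x}$ and $y=e^{-2x}$ for large $x$. The coefficient $B$ is a decreasing affine function of $b$.

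For large $b$, write $B=-Ce^{\kappa s}$, $X=x-s$ and $\varepsilon=e^{-2s}$, so that $y=\varepsilon e^{-2X}$. On bounded $X$-intervals the solution is analytic in $\varepsilon$:

$$R=R_0(X)+\varepsilon R_1(X)+O(\varepsilon^2).$$

We choose $C$ so that $R_0^2$ is the soliton (3). The first correction satisfies

$$R_1''-F'(R_0)R_1=-8V_0e^{-2X}R_0,$$

with $R_1=O(e^{-2X})$ at $+\infty$. Consequently,

$$\mathcal W:=R_0'R_1'-R_0''R_1=4V_0\int_X^\infty e^{-2X'}\rho_0'(X')\,dX' .$$

For $X<0$, $\rho_0'$ is a power series in $e^{\kappa X}$ in which every positive power occurs. If $2/\kappa$ is an integer, $\mathcal W$ thus contains a nonzero term linear in $X$.

Otherwise, $\mathcal W$ contains a nonzero constant term. This constant is $4V_0$ times the analytic continuation to $a=-2$ of

$$\int_{-\infty}^\infty e^{aX}\rho_0'\,dX=\frac{4\pi(1-k^2/g)\,a^2}{\kappa^2\sin(\pi a/\kappa)}.$$

Put $\varpi(X)=X$ in the first case and $\varpi=1$ in the second. Fix $\bar\lambda\in(\max\{\kappa,2-\kappa\},2)$ that is not a multiple of $\kappa$ or of $2-\kappa$. Integrating $(R_1/R_0')'=\mathcal W/R_0'^2$ gives, as $X\to-\infty$,

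$$e^{2X}R_1=\sum_{0\le j\kappa<\bar\lambda}d_je^{j\kappa X}+d_*\varpi(X)e^{(2-\kappa)X}+O(e^{\bar\lambda X}),\qquad d_*\ne0. \tag{B1}$$

This expansion may be differentiated.

*Continuation to fixed $x$.* Define $z=(z_1,z_2)$ by $R-1=z_1+z_2$ and $R'=\kappa(z_1-z_2)$. Then

$$z_x=\Lambda z+f(y,z),\qquad\Lambda=\operatorname{diag}(\kappa,-\kappa),$$

where $f=O(|y|+|z|^2)$ is analytic. Write

$$z=z^0(X)+yz^1(X)+y^2\zeta,$$

where $z^0$ and $e^{-2X}z^1$ correspond to $R_0$ and $R_1$. The terms of order $y^0$ and $y^1$ cancel, leaving

$$\zeta_x=(4+\Lambda)\zeta+\mathcal Q(y,z^0,z^1,\zeta),\qquad\partial_\zeta\mathcal Q=\partial_zf, \tag{B2}$$

with $\mathcal Q$ analytic.

Fix a large $X_0$ and then a large $x_1$. At $X=-X_0$, $\zeta$ is bounded as $s\to\infty$. On $x_1\le x\le s-X_0$, both $y$ and $z^0$ are small, and $z^1$ is bounded by (B1). As long as $\zeta$ stays in a fixed ball, we therefore have $\|\partial_zf\|\le2-\kappa$. Equation (B2) then contracts at rate at least $2$ toward decreasing $x$. This keeps $\zeta$ in a fixed ball throughout the interval.

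Next insert into Eq. (B2) the finite sum

$$\hat\zeta=\sum_{0\le\lambda<\bar\lambda}P_\lambda(y,X)e^{\lambda X},$$

where $\lambda$ runs over the multiples of $\kappa$ and of $2-\kappa$. Mixed exponents are at least $2$ and do not occur.

The term $P_0$ is supplied by the solution with $B=0$. Each later $P_\lambda$ solves a linear system with a regular singular point at $y=0$. Its recursion divisors $4+2l\pm\kappa-\lambda$, $l\ge0$, are positive. Hence it has a solution analytic in $y$ and polynomial in $X$. Dependence on $X$ occurs only at $\lambda=2-\kappa$, and only when $\varpi=X$.

The residual is $O(e^{\bar\lambda X})$. Since $\bar\lambda<2$, contraction gives $\zeta-\hat\zeta=O(e^{\bar\lambda X})$. Thus

$$z(x_1;s)=z_\infty+\sum_{0<\lambda<\bar\lambda}a_\lambda(s)e^{-\lambda s}+O(e^{-\bar\lambda s}), \tag{B3}$$

with polynomial coefficients $a_\lambda$. By Eq. (7), the solutions stay in a compact region on $[0,x_1]$. The analytic flow therefore carries (B3) to $x=0$, and $\Gamma$ has a limit.

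*A nonzero term.* Consider the two monomials $e^{-\kappa s}$ and $\varpi(s)e^{-(2-\kappa)s}$. Neither is a product of two or more monomials in (B3). For the first, this is the hypothesis $\kappa\ne m(2-\kappa)$ for $m\ge2$. For the second, if $2-\kappa$ is a multiple of $\kappa$, it carries a factor $s$ that no lower-order term has.

Their coefficients, viewed as functions of $x$, therefore solve the equation linearized about the limiting solution. By (3) and (B1), they behave for large $x$ as nonzero multiples of $e^{\kappa x}$ and $e^{-\kappa x}$. They are thus linearly independent.

In the expansion of $\mathcal G(\Gamma)$, the coefficients of these monomials are obtained by applying $d\mathcal G$ to two independent vectors. They cannot both vanish. The expansion has a nonzero leading term, so $\mathcal G(\Gamma(b))\ne0$ for large $b$. ∎

## Appendix C: Absence of localized real-frequency modes for $\phi_{\rm I}$

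The argument uses a Fuchsian system with three singular points. Such equations were also used to exclude embedded eigenvalues for the generalized Benjamin–Bona–Mahony equation [16].

Put $\gamma=g/(1+k^2)\in(0,1)$. Up to a constant phase, $\phi_{\rm I}=(k+iT)e^{ikx}/\sqrt{1+k^2}$. For $P=e^{-ikx}u+e^{ikx}v$ and $Q=e^{-ikx}u-e^{ikx}v$, the BdG equations read

$$-\tfrac12P''-ikQ'-SP+2\gamma k^2P-2i\gamma kTQ=\omega Q, \tag{C1}$$

$$-\tfrac12Q''-ikP'-SQ+2\gamma T^2Q+2i\gamma kTP=\omega P. \tag{C2}$$

At both ends, the wavenumbers satisfy $(\omega-kq)^2=gq^2+q^4/4$. For real $\omega$ and $g>k^2$, exactly two roots are real, counting multiplicity. This follows from convexity of $kq+|q|\sqrt{g+q^2/4}$, which is positive except at $q=0$. Denote the other two roots by $a\pm i\ell$, with $a$ real and $\ell>0$.

A square-integrable solution must be the decaying Frobenius solution at each end. Hence

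$$(P,Q)=e^{iax}\operatorname{sech}^\ell x\;\big(\hat P(T),\hat Q(T)\big),$$

with $\hat P$ and $\hat Q$ holomorphic at $T=\pm1$. These are the only finite singular points of the system, so both functions are entire. The point $T=\infty$ is regular singular, so they are polynomials.

On these polynomials, $\partial_x$ acts as $(1-T^2)\partial_T+ia-\ell T$. Let $n$ be the larger of their degrees, and put $m=n+\ell$. The coefficients of $T^{n+2}$ give

$$\big[2-m(m+1)\big]\hat P_n=0,\qquad\big[2+4\gamma-m(m+1)\big]\hat Q_n=0 .$$

Thus either $m=1$ and $\hat Q_n=0$, or $m(m+1)=2+4\gamma$ and $\hat P_n=0$. In the second alternative $1<m<2$. Since $\ell>0$, only $n=0$ and $n=1$ are possible.

*Case $n=0$.* If $\hat Q=0$, the coefficient of $T$ in (C2) gives $k(\ell+2\gamma)=0$, which is impossible. If $\hat P=0$, the coefficient of $T$ in (C1) gives $\ell=2\gamma$. Then $\ell(\ell+1)=2+2\ell$, so $\ell=2$, contradicting $m<2$.

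*Case $n=1$.* Here $0<\ell<1$ and $2\gamma=\ell(\ell+3)/2$. Normalize $\hat P=P_0$ and $\hat Q=T+Q_0$. The coefficients of $T^2$ in (C1) and (C2) give, respectively,

$$\big[1-\tfrac12\ell(\ell+1)\big](P_0+ik)=0,\qquad m(Q_0+ia)=0 .$$

Hence $P_0=-ik$ and $Q_0=-ia$. The coefficient of $T$ in (C2) now requires

$$a^2\big(\ell+\tfrac12\big)+\tfrac32\ell+k^2(\ell+2\gamma)=0,$$

whose left side is strictly positive.

There is therefore no nonzero square-integrable mode at any real frequency, including $\omega=0$. ∎
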